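\documentclass[12pt,a4paper]{amsart}
\usepackage[margin=25mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Fil}{Fil}
\DeclareMathOperator{\Tors}{Tors}
\newcommand{\bF}{\mathbb F}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fl}{\mathfrak l}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fS}{\mathfrak S}
\newcommand{\fN}{\mathfrak N}
\newcommand{\cE}{\mathcal E}
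\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cI}{\mathcal I}
\newcommand{\cK}{\mathcal K}
\newcommand{\cO}{\mathcal O}
\newcommand{\sep}{\mathrm{sep}}
\newcommand{\tor}{\mathrm{tor}}
\newcommand{\cyc}{\mathrm{cyc}}
\newcommand{\hot}{\mathbin{\hat\otimes}}
\newcommand{\vs}{\varsigma}

\begin{document}

\title[Torsion of $A$-motives in cyclotomic towers]{Torsion of $A$-motives of arbitrary rank and reduction in cyclotomic towers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a necessary and sufficient condition for an $A$-motive over a local field to have finite torsion in a $z$-adic cyclotomic tower. The rank, the characteristic, the reduction type and the uniformizer $z$ are arbitrary. This extends Okumura's analogue of Imai's theorem, which treats rank two and good reduction in odd characteristic. We also classify the exceptional Drinfeld modules, and we prove an analogue of Ribet's theorem for all $\bF_q[t]$-motives over global function fields, with the exact list of exceptions.
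\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Motivation}
An abelian variety with potentially good reduction over a $p$-adic field $K$ has only finitely many torsion points in $K(\mu_{p^\infty})$. This theorem of Imai \cite{Ima75} was extended to Kummer towers by Kubo and Taguchi \cite{KT13}, and to certain Lubin--Tate towers by Ozeki \cite{Oze20}.

Okumura \cite[Theorem 1.2]{Oku25} proved an analogue for Anderson's $A$-motives over local fields of characteristic $p$. His theorem gives finite torsion in the $z$-adic cyclotomic tower provided that $p$ is odd, that the motive has rank two, good reduction and no integral weight, and that $z$ satisfies a divisibility condition. As far as we know, it is the strongest earlier result on this question. He explains in \cite[Remark 1.3]{Oku25} that the lack of a logarithm confines his method to rank two. In this paper we decide the finiteness for every $A$-motive.

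\subsection{Notation}
We keep close to the notation of \cite{Oku25}. Let $Q$ be a global function field of characteristic $p$ with constant field $\bF_q$, and $A$ its ring of functions regular away from a place $\infty$. A non-zero prime $\fl$ of $A$ has residue field $\bF_\fl$ and completions $A_\fl\subset Q_\fl$. We fix an extension $|\cdot|_\infty$ to $Q^{\rm alg}$ of the absolute value with $|a|_\infty=\#(A/a)$ for $0\ne a\in A$.

Let $L=k((\pi))$ and $R=k[[\pi]]$, where $[k:\bF_q]=f<\infty$. Let $\gamma\colon A\to R$ be an injective map of $\bF_q$-algebras. Put $\fp=\gamma^{-1}(\pi R)$, $d=\deg\fp$ and $\hat q=q^d$, and regard $\bF_\fp$ as a subfield of $k$. Choose any $z\in Q$ with $\ord_\fp z=1$, and put $\zeta=\gamma(z)$ and $F_\fp=\bF_\fp((\zeta))$.

Let $p^s$ be the \emph{inseparable degree of $L/F_\fp$}, and set
\[
y=z^{1/p^s},\qquad \eta=\zeta^{1/p^s},\qquad F=\bF_\fp((\eta)).
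\]
A local field of characteristic $p$ has just one purely inseparable extension of degree $p^s$. Hence $F\subset L$, and $L/F$ is separable. Absolute Galois groups and inertia groups are written $\cG_L\supset\cI_L$.

\subsection{$z$-adic cyclotomic theory}
Choose $\ell_n\in F_\fp^\sep$ with $\ell_0^{\hat q-1}=-\zeta$ and $\ell_n^{\hat q}+\zeta\ell_n=\ell_{n-1}$. The \emph{$z$-adic cyclotomic extension} of $L$ is $L_\infty=L(\ell_n:n\ge0)$. The Galois group acts on $\ell^+=\sum\ell_nz^n$ through the Lubin--Tate character $\chi_z\colon\cG_{F_\fp}\to A_\fp^\times$, which is already surjective on inertia. We shall work with
\[
\ell_y=(\ell^+)^{1/p^s}\in F^\sep[[y]]^\times,\qquad \chi_y=\chi_z^{1/p^s}\colon\cG_F\to\bF_\fp[[y]]^\times.
\]
If $\hat\sigma$ raises coefficients to the $\hat q$-th power, then $\hat\sigma(\ell_y)=(y-\eta)\ell_y$.

Adjoining $\ell_0$ to $L$ changes neither $L_\infty$ nor $s$, so \emph{we assume that $\ell_0\in L$}. Then $\chi_z$ identifies $\Gamma=\Gal(L_\infty/L)$ with an open subgroup of the pro-$p$ group $1+\fp A_\fp$.

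\subsection{Main theorem}
Let $M$ be an $A$-motive of rank $r\geq1$ over $L$, with $\fl$-adic realizations $T_\fl M\subset V_\fl M$. Its torsion over a separable extension $L'/L$ is
\[
\Tors(M,L')=\prod_\fl(V_\fl M/T_\fl M)^{\cG_{L'}}.
\]
In \S2 we attach to $M$, whatever its reduction, a polynomial $P(X;M)\in Q[X]$ and a $k((y))$-vector space $D(M)$ of dimension at most $r$. The space carries a Frobenius $\hat\tau$ and a filtration. The \emph{weights} of $M$ are the numbers $\log_{\#k}|\alpha|_\infty$ for the roots $\alpha$ of $P(X;M)$. If $M$ has good reduction, the polynomial and the weights are those of \cite{Oku25}, and the weights do not change under finite extension of $L$.

Throughout, $p^j$ denotes \emph{the largest power of $p$ not exceeding $\min(r,p^s)$}.

\begin{theorem}\label{main}
For any $A$-motive $M$ over $L$, the group $\Tors(M,L_\infty)$ is infinite if and only if at least one of the following holds:
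\begin{enumerate}
\item $P(1;M)=0$;
\item for some $m\in\bZ$ there is a non-zero $v\in\Fil^mD(M)$ with $\hat\tau v=y^mv$.
\end{enumerate}
In that case $P(z^{af/d};M)=0$ for some $a\in p^{-j}\bZ$.
\end{theorem}

\begin{corollary}\label{weights}
Let $M$ have good reduction.
\begin{enumerate}
\item If no weight of $M$ lies in $p^{-j}\bZ$, then $\Tors(M,L_\infty)$ is finite.
\item If $zA\ne\fp$, then $\Tors(M,L_\infty)$ is finite if and only if $P(1;M)\ne0$.
\end{enumerate}
Assertion $(1)$ holds for arbitrary reduction if $|z|_\infty\in\hat q^{\,\bZ}$.
\end{corollary}

The requirement $|z|_\infty\in\hat q^{\,\bZ}$ is Okumura's condition on $z$ \cite[Condition 1.1]{Oku25}. If $r<p$ or if $L/F_\fp$ is separable, then $j=0$, and it is enough to exclude integral weights. Okumura's theorem is contained in the case $r=2<p$. In general, no element of $p^{-j}\bZ$ can be dropped from the excluded set (Example \ref{sharp}).

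For Drinfeld modules, Theorem \ref{drinfeld} gives a complete classification. It has the following consequence.

\begin{corollary}
Let $G$ be a Drinfeld $A$-module over $L$, and let $r_0$ be the rank of its reduction over an extension where that reduction is stable. Then $G(L_\infty)_\tor$ is finite unless $zA=\fp$ and $r_0\mid p^s$.
\end{corollary}

The proof has three steps. First, every character occurring in $V_\fl M$ comes from a Frobenius module of rank one whose singularities are among those of $M$. Second, a norm from $L$ to $F$ shows that such a character of $\Gamma$ is an integral power of $\chi_y$ if $\fl=\fp$. This norm takes the place of the missing logarithm. Third, we detect these powers inside $D(M)$.

We also treat Kummer towers (Corollary \ref{kummer}). In the global setting we determine all $\bF_q[t]$-motives for which the analogue of Ribet's theorem \cite{Rib81} fails (Theorem \ref{global}).

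\subsection{Organization}
The invariants $P(X;M)$ and $D(M)$ are constructed in \S2. Characters occurring in $V_\fl M$ are studied in \S3. The key lemma and the local results are proved in \S4, and the global results in \S5.

\section{$A$-motives of arbitrary reduction}

\subsection{Definitions}
We refer to \cite{And86,Har19,HJ20} for the facts in this subsection. For an $\bF_q$-algebra $S$, put $A_S=A\otimes_{\bF_q}S$ and $\sigma(a\otimes x)=a\otimes x^q$. Let $J$ be the ideal generated by the elements $a\otimes1-1\otimes\gamma(a)$. An \emph{$A$-motive} over $L$ is a finite projective $A_L$-module $M$ with an isomorphism $\tau\colon\sigma^*M[J^{-1}]\to M[J^{-1}]$, which we view as a semilinear operator. It has \emph{good reduction} if it comes from such an object $\mathcal M$ over $A_R$. In that case we write $M_k=\mathcal M/\pi\mathcal M$.

The realization $T_\fl M$ consists of the $\tau$-invariants in $M\otimes_{A_L}(A_\fl\hot_{\bF_q}L^\sep)$, and $V_\fl M=T_\fl M\otimes Q_\fl$. The natural map
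\begin{equation}\label{comparison}
T_\fl M\otimes_{A_\fl}(A_\fl\hot_{\bF_q}L^\sep)\longrightarrow M\otimes_{A_L}(A_\fl\hot_{\bF_q}L^\sep)
\end{equation}
is an isomorphism, and $(T_\fl M/\fl)^{\cG_L}=(M/\fl M)^{\tau=1}$. If $M$ has good reduction and $\fl\neq\fp$, then $T_\fl M$ is unramified.

An abelian Anderson $A$-module $G$ has a motive $M(G)$, and its Tate module is $T_\fl(M(G)^\vee)$. Thus $G(L')_\tor$ is finite exactly when $\Tors(M(G)^\vee,L')$ is, and our results apply to $G$.

The group $(V_\fl M/T_\fl M)^{\cG_{L'}}$ is infinite if and only if $(V_\fl M)^{\cG_{L'}}\ne0$; see \cite[Lemma 2.1]{KT13} and \cite[Lemma 4.5]{Oku25}. So $\Tors(M,L')$ is infinite if and only if
\begin{equation}\label{dichotomy}
(V_\fl M)^{\cG_{L'}}\ne0\text{ for some }\fl,\quad\text{or}\quad(T_\fl M/\fl)^{\cG_{L'}}\ne0\text{ for infinitely many }\fl.
\end{equation}

\subsection{Characteristic polynomials and weights}
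Let $\Omega$ be a field containing $Q_k=Q\otimes_{\bF_q}k$. Expansion in $\pi$ embeds $A_L$ into $\Omega((\pi))$, and $\sigma^f$ extends to the $\Omega$-linear substitution $\varphi\colon\pi\mapsto\pi^{q^f}$. Hence $\Phi=\tau^f$ is an injective $\varphi$-semilinear operator on $M_\Omega=M\otimes_{A_L}\Omega((\pi))$.

This is a system of Mahler equations, and the estimates below are of a kind standard in that theory; see for example \cite{CDDM18}. Another approach to bad reduction uses maximal models \cite{Gar03,CG24}.

Choose a basis of $M_{Q_k}$. Let $\Lambda\subset M_\Omega$ be its $\Omega[[\pi]]$-span, and let $\ord$ be the $\pi$-adic order relative to $\Lambda$. If the matrix of $\Phi$ and its inverse have poles of order at most $N$, then
\begin{equation}\label{order}
|\ord\Phi v-q^f\ord v|\le N\qquad(v\ne0).
\end{equation}
So $\Phi$ increases orders above $N$ and decreases orders below $-N$.

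\begin{lemma}\label{D}
Let $D_\Omega$ be the sum of the finite-dimensional $\Phi$-stable $\Omega$-subspaces of $M_\Omega$.
\begin{enumerate}
\item We have $\dim_\Omega D_\Omega\le r$ and $D_\Omega=D_{Q_k}\otimes_{Q_k}\Omega$.
\item If $M$ has good reduction, then $D_{Q_k}\cong M_k\otimes_{A_k}Q_k$, compatibly with $\Phi$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $D'$ be the space of vectors that belong to some sequence $(v_n)_{n\in\bZ}$ in $\pi^{-N}\Lambda$ with $\Phi v_n=v_{n+1}$. On a finite-dimensional stable subspace, $\Phi$ is bijective and the orders of non-zero vectors are bounded. Hence $D_\Omega\subset D'$ by \eqref{order}.

The operator $\Phi$ is surjective on $D'$, so it is bijective on the finite-dimensional space $D'/(D'\cap\pi^{N+1}\Lambda)$. It follows that
\[
D'\cap\pi^{N+1}\Lambda\subset\bigcap_n\Phi^n(\pi^{N+1}\Lambda)=0.
\]
Thus $D'$ is finite-dimensional and equals $D_\Omega$.

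Let $W$ be the kernel of $D_\Omega\otimes\Omega[[\pi]]\to M_\Omega$. It is closed, saturated and $\Phi$-stable. Let $v$ lie in its reduction $\overline W\subset D_\Omega$ modulo $\pi$, and lift $\Phi^{-n}v\in\overline W$ to $x_n\in W$. Then $\Phi^nx_n$ tends to $v\otimes1$, so $v\otimes1\in W$ and $v=0$. Hence $W=0$ and $\dim D_\Omega\le r$.

Take a basis of $D_{Q_k}$ and dual linear forms $c_i$, each a finite $Q_k$-linear combination of Laurent coefficients. For the base change assertion it suffices to show that a vector $v\in D_\Omega$ killed by all $c_i$ is zero. A $Q_k$-linear map $\mu\colon\Omega\to Q_k$, applied to coefficients, commutes with $\Phi$ and with the $c_i$. The description by sequences gives $\mu(v)\in D_{Q_k}$, so $\mu(v)=0$. As $\mu$ is arbitrary, $v=0$.

(2) We may take $\Lambda=\mathcal M\otimes Q_k[[\pi]]$ and $N=0$. Then $D_{Q_k}$ injects into $\Lambda/\pi\Lambda$. For $\bar v\in\Lambda/\pi\Lambda$, choose lifts $x_n$ of $\Phi^{-n}\bar v$. The rule $\bar v\mapsto\lim\Phi^nx_n$ is a well-defined $\Phi$-equivariant linear section, so its image lies in $D_{Q_k}$.
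\end{proof}

\begin{definition}
The \emph{characteristic polynomial} of $M$ is $P(X;M)=\det(X-\Phi\mid D_{Q_k})$.
\end{definition}

Its coefficients lie in $Q$, because $\tau$ is a $\sigma$-semilinear bijection of $D_{Q_k}$ commuting with $\Phi$. If $M$ has good reduction, then $\Phi$ is an automorphism of $M_k$ away from the primes above $\fp$. In that case \emph{the roots of $P(X;M)$ are units at every prime $\fl\ne\fp$}.

\subsection{The filtered space $D(M)$}\label{filtration}
Put $\cK=k((y))$, which contains $Q_\fp=\bF_\fp((z))$ and $Q_k$, and define $D(M)=D_\cK$. The map $\hat\sigma=\sigma^d$ extends to $\cK((\pi))$ by fixing $y$, and $\hat\tau=\tau^d$ acts bijectively on $D(M)$.

In $R[[y]]=k[[y,\pi]]$ the ideal $J$ generates $(z-\zeta)=(y-\eta)^{p^s}$, while $\sigma^i(J)$ generates the unit ideal for $0<i<d$; see \cite[Example 3.2.2]{HK20}. Choose a basis of $M$ over the principal ideal domain $R[[y]][1/\pi]$. In this basis $\hat\tau$ has a matrix
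\[
B\in\GL_r\bigl(R[[y]][\pi^{-1},(y-\eta)^{-1}]\bigr).
\]
Let $\cH\subset\cK((\pi))$ be the ring of series converging on $0<|\pi|<1$, and let $|\cdot|_\nu$ be the Gauss norm on $|\pi|=\nu$. As in Hodge--Pink theory \cite{GL11,HK20}, we use the product
\[
\lambda=\prod_{i\ge0}(1-\eta^{\hat q^i}/y)\in\cH,\qquad\lambda=(1-\eta/y)\,\hat\sigma(\lambda).
\]

\begin{lemma}
We have $D(M)\subset M\otimes\cH[1/\lambda]$.
\end{lemma}

\begin{proof}
Let the columns of $Y$ be a basis of $D(M)$, so that $B\hat\sigma(Y)=YC$ with $C$ invertible over $\cK$. For large $h$, the matrix $B_1=(1-\eta/y)^hB$ has entries in $\cH$, and $Z=\lambda^hY=\sum Z_n\pi^n$ satisfies $Z=B_1\hat\sigma(Z)C^{-1}$. Fix $0<\nu<1$ and put $c=|B_1|_\nu|C^{-1}|$. For large $n$ we obtain
\[
|Z_n|\nu^n\le\max_{i<n}\bigl(c\,\nu^{(\hat q-1)i}\cdot|Z_i|\nu^i\bigr).
\]
Since $c\,\nu^{(\hat q-1)i}\le1$ for large $i$, induction shows that $|Z_n|\nu^n$ is bounded. This holds for every $\nu$, so $Z$ has entries in $\cH$.
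\end{proof}

Elements of $D(M)$ are thus meromorphic on the open unit disc. We filter them by their order of vanishing along $y=\eta$.

\begin{definition}
For $m\in\bZ$, put $\Fil^mD(M)=D(M)\cap(y-\eta)^m\bigl(M\otimes\cH[1/\hat\sigma(\lambda)]\bigr)$.
\end{definition}

\begin{lemma}\label{fil}
Multiplication by $\lambda^m$ is a bijection
\[
\{w\in M\otimes R[[y]][\tfrac1{y\pi}]:\hat\tau w=(y-\eta)^mw\}\longrightarrow\{v\in\Fil^mD(M):\hat\tau v=y^mv\}.
\]
\end{lemma}

\begin{proof}
For $v=\lambda^mw$ the two equations are equivalent, and they imply $\Phi v=y^{mf/d}v$. So the map is well defined and injective.

Given $v$ in the target, the vector $w=\lambda^{-m}v$ has entries in $\cH[1/\hat\sigma(\lambda)]$. It satisfies $w=B_2\hat\sigma(w)$ with $B_2=(y-\eta)^{-m}B$. Suppose that $w$ has a non-zero pole, and choose one, $x$, with $|x|$ least. The zeros of $\hat\sigma(\lambda)$ have larger absolute value than those of $y-\eta$, so $B_2$ is regular at $x$. Then $\hat\sigma(w)$ has a pole at $x$, and $w$ has a pole of absolute value $|x|^{\hat q}<|x|$. This contradiction shows that $w\in\cH^r$.

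There are $N'\geq 0$ and $0<\nu_0<1$ with $|B_2|_\nu\le\nu^{-N'}$ for $\nu_0\le\nu<1$. In this range $|w|_\nu\le\nu^{-N'}|w|_{\nu^{\hat q}}$. For $\nu_n=\nu_0^{1/\hat q^n}$ this gives
\[
|w|_{\nu_n}\le\nu_0^{-N'/(\hat q-1)}|w|_{\nu_0}.
\]
As $\nu_n\to1$, the coefficients of $w$ are bounded. This means that $w$ has entries in $R[[y]][\frac1{y\pi}]$.
\end{proof}

\section{Characters in the realizations of $A$-motives}

\subsection{Frobenius modules}
This section does not use the assumption $\ell_0\in L$. Fix a prime $\fl$ and a finite extension $E$ of $Q_\fl$, with valuation ring $\cO$ and uniformizer $\varpi$. We require $E\supset k$ if $\fl\ne\fp$, and $E\supset\cK$ if $\fl=\fp$. Put
\[
(\bF,\delta)=(k,1)\ \text{ if }\fl\ne\fp,\qquad(\bF,\delta)=(\bF_\fp,y-\eta)\ \text{ if }\fl=\fp.
\]
Using $\varpi$-adically completed tensor products, define
\[
\fS=\cO\hot_\bF R\ \subset\ \fS'=\fS[\tfrac1{\pi\delta}]\ \subset\ \cE=\cO\hot_\bF L\ \subset\ \cE^\sep=\cO\hot_\bF L^\sep.
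\]
Let $\vs$ act as the $\#\bF$-th power map on the second factor, and put $\varphi=\vs^{[k:\bF]}$. The invariants of $\vs$ in $\cE^\sep$ are $\cO$, and those of $\cG_L$ are $\cE$.

The ring $\fS$ is a product of $[k:\bF]$ copies of $\cO[[\pi]]$. The map $\vs$ permutes them cyclically and substitutes $\pi^{\#\bF}$ for $\pi$. The factors of $\cE$ are complete discrete valuation rings with uniformizer $\varpi$.

In a basis of $M\otimes\fS[1/\pi]$, the operator $\tau^{[\bF:\bF_q]}$ has a matrix $B\in\GL_r(\fS')$. For $\fl=\fp$ we take the basis of \S\ref{filtration}. For $\fl\ne\fp$ the assertion holds because $a\otimes1-1\otimes\gamma(a)^{q^i}$ is a unit of $\fS$ when $a\in\fl\smallsetminus\fp$. Extending scalars in \eqref{comparison} gives
\begin{equation}\label{T}
T_\fl M\otimes\cO=\{x\in(\cE^\sep)^r:B\vs(x)=x\},
\end{equation}
and a basis of this module is a basis of $(\cE^\sep)^r$.

In the next two lemmas $B$ is any element of $\GL_r(\fS')$. A vector is \emph{unimodular} if its entries generate the unit ideal. The first lemma adapts Fontaine's argument on modules of finite height \cite[\S B.1]{Fon90}. The second extends the full faithfulness theorem for local shtukas \cite[Theorem 3.4.20]{HK20} by allowing a singularity at $\pi=0$.

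\begin{lemma}\label{line}
Let $w\in\cE^r$ be unimodular with $B\vs(w)\in\cE^\times w$. Then $w=ew'$ with $e\in\cE^\times$, $w'\in\fS^r$ and $B\vs(w')\in\fS'^\times w'$.
\end{lemma}

\begin{proof}
Iterating the relation and clearing denominators gives $c_1\varphi(w)=B_1w$, where $c_1\in\cE^\times$ and $B_1$ has entries in $\fS$. We work in one factor $\fS_0\subset\cE_0$. The $\fS_0$-module $\fN\subset\cE_0$ spanned by the entries of $w$ is stable under $c_1\varphi$. So are the finitely generated modules $\fN_n=\cE_0\cap\varpi^{-n}\fN$.

The image of $\fN_n$ in $(\cO/\varpi)((\pi))$ is a non-zero fractional ideal $(\pi^{a_n})$. Stability gives $\ord\bar c_1+q^fa_n\ge a_n$, so the $a_n$ are bounded below. Choose $e\in\fN_\infty=\bigcup\fN_n$ whose image has the least possible order. Then $\fN_\infty=\fS_0e+\varpi\fN_\infty$. Since $\fS_0$ is $\varpi$-adically complete and $\cE_0$ is separated, $\fN_\infty=\fS_0e$. Thus $w'=w/e$ has entries in $\fS_0$.

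The greatest common divisor of these entries is a unit of $\cE_0$, and we absorb it into $e$. The ideal generated by the entries is then the unit ideal or has height two, so it contains a power of $\pi$. After doing this in every factor, $w'$ and $\vs(w')$ are unimodular over $\fS'$. In the relation $B\vs(w')=cw'$, both $c$ and $c^{-1}$ therefore lie in $\fS'$.
\end{proof}

\begin{lemma}\label{fixed}
If $w\in\cE^r$ satisfies $B\vs(w)=w$, then $w\in\fS[1/\pi]^r$.
\end{lemma}

\begin{proof}
Apply Lemma \ref{line} to $(1,w)$ and $1\oplus B$. We get $b\in\fS\cap\cE^\times$ with $bw\in\fS^r$ and $c=\vs(b)/b\in\fS'^\times$.

Let $Z$ be the finite set of absolute values of the zeros of the components of $b$ in $0<|\pi|<1$. The corresponding set for $\vs(b)$ is $Z^{1/\#\bF}$. If $Z$ is non-empty, then $c$ has a pole of absolute value $\min Z$ and a zero of the larger absolute value $(\max Z)^{1/\#\bF}$. This is impossible, because all zeros of $\delta$ have the same absolute value. So $Z$ is empty, and $b\in\fS[1/\pi]^\times$ by Weierstrass preparation.
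\end{proof}

\subsection{Periods of characters}
A \emph{period} of a character $\rho\colon\cG_L\to\cO^\times$ is a unit $\omega$ of $\cE^\sep$ with $g\omega=\rho(g)\omega$ for all $g\in\cG_L$. We say that $\rho$ \emph{occurs} in a representation if it is a subrepresentation.

\begin{proposition}\label{period}
A character occurring in $V_\fl M\otimes E$ has a period $\omega$ with $\vs(\omega)/\omega\in\fS'^\times$.
\end{proposition}

\begin{proof}
Let $x$ be a primitive eigenvector in \eqref{T}. It is unimodular, and $\cG_L$ acts through $\rho$ on each of its entries. The ring $\cE^\sep$ is a finite product of local rings, and $\cG_L$ permutes transitively those above a given factor of $\cE$. Hence above each factor of $\cE$ some entry of $x$ is a unit. Together these entries form a period $\omega$.

The vector $w=x/\omega$ is Galois invariant, so it is a unimodular element of $\cE^r$. It satisfies $B\vs(w)=(\omega/\vs(\omega))w$. Now replace $\omega$ by $e\omega$, with $e$ as in Lemma \ref{line}.
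\end{proof}

\begin{lemma}\label{tame}
If $\rho$ has a period $\omega$ with $\vs(\omega)/\omega\in\fS[1/\pi]^\times$, then $\rho(\cI_L)$ is finite. If moreover the leading Laurent coefficient of $\varphi(\omega)/\omega$ is a root of unity, then $\rho$ has finite order.
\end{lemma}

\begin{proof}
Project to a factor $\cO\hot_kL^\sep$. There $\varphi(\omega)=\alpha\pi^iu\omega$ with $\alpha\in\cO^\times$ and $u\in1+\pi\cO[[\pi]]$. The unit
\[
\omega'=\pi^{-i}\Bigl(\omega\prod_{n\ge0}\varphi^n(u)\Bigr)^{q^f-1}
\]
transforms by $\rho^{q^f-1}$ and satisfies $\varphi(\omega')=\alpha^{q^f-1}\omega'$. Modulo any power of $\varpi$ it is fixed by a power of $\varphi$. So it lies in $\cO\hot_kk^\sep$ and is fixed by $\cI_L$. If $\alpha$ is a root of unity, then $\omega'\in\cO\otimes_kk'$ for a finite field $k'$.
\end{proof}

\section{Finiteness of torsion points}

\subsection{Characters of $\Gamma$}
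The following key lemma replaces \cite[Lemma 4.4]{Oku25}, which concerns crystalline representations of dimension two.

\begin{lemma}\label{key}
Let $\rho$ be a character of $\Gamma$ occurring in $V_\fl M\otimes E$. If $\fl\ne\fp$, then $\rho=1$. If $\fl=\fp$, then $\rho$ is an integral power of $\chi_y$.
\end{lemma}

\begin{proof}
A character $\Gamma\to E^\times$ of finite order is trivial, because $\Gamma$ is pro-$p$ and $E$ has characteristic $p$. The image of $\cI_L$ is open in $\Gamma$. So the case $\fl\ne\fp$ follows from Proposition \ref{period} and Lemma \ref{tame}.

Let $\fl=\fp$, and take a period $\omega$ with $c=\vs(\omega)/\omega\in\fS'^\times$. Write $\rho=\rho_0\circ\chi_y$ and $n=[L:F]$. Since $L^\sep=F^\sep$, the group $\cG_F$ acts $\cO$-linearly on $\cE^\sep$ and commutes with $\vs$. Choose representatives $g_1,\dots,g_n$ of $\cG_F/\cG_L$, and put
\[
\omega_F=\prod_ig_i\omega,\qquad c_F=\prod_ig_ic=\vs(\omega_F)/\omega_F.
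\]
For $g\in\cG_F$ write $gg_i=g_{i'}h_i$ with $h_i\in\cG_L$. Then $\prod\chi_y(h_i)=\chi_y(g)^n$, and therefore
\[
g\omega_F=\rho_0\bigl(\chi_y(g)^n\bigr)\,\omega_F.
\]

The norm $x\mapsto\prod g_ix$ maps $\fS$ to $\cO[[\eta]]$, and it maps $\eta\delta$ to $(\eta\delta)^n$. Hence $c_F$ is a unit of $\cO[[\eta]][\frac1{\eta\delta}]$. Now $\delta=y-\eta$ is a \emph{prime} element of $\cO[[\eta]]$. So $c_F\delta^{-m}$ is a unit of $\cO[[\eta]][1/\eta]$ for some $m\in\bZ$.

Apply Lemma \ref{tame} over the field $F$ to $\omega_F\ell_y^{-m}$. It shows that the character
\[
g\mapsto\rho_0(\chi_y(g)^n)\chi_y(g)^{-m}
\]
has finite order on $\cI_F$. It then has finite order on $\cG_F$, because $\chi_y(\cI_F)=\chi_y(\cG_F)$. Restricting to $\cG_L$, we obtain $\rho^n=\chi_y^m$.

It remains to show that $n\mid m$. The unit $b=\omega^n\ell_y^{-m}$ is $\cG_L$-invariant, and $\vs(b)/b=c^n\delta^{-m}$ lies in $\fS'^\times$. Lemma \ref{fixed}, applied to $b$ and $b^{-1}$, gives $b\in\fS[1/\pi]^\times$. So $c^n$ and $\delta^m$ have the same divisor on $\operatorname{Spec}\fS[1/\pi]$. The ring
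\[
\fS[1/\pi]/(\delta)=E\otimes_{\bF_\fp((y))}L,\qquad y\mapsto\eta,
\]
is non-zero, and it is reduced because $L/F$ is separable. Thus $\delta$ has a simple zero, and $n\mid m$. Finally, $\rho\chi_y^{-m/n}$ has finite order and is therefore trivial.
\end{proof}

\subsection{Proof of results}
Since $\Gamma$ is abelian, $(V_\fl M)^{\cG_{L_\infty}}\ne0$ if and only if some character of $\Gamma$ occurs in $V_\fl M\otimes E$ for $E$ large enough.

\begin{proposition}\label{ell}
For each $\fl\ne\fp$ we have
\[
(V_\fl M)^{\cG_{L_\infty}}\ne0\iff(V_\fl M)^{\cG_L}\ne0\iff P(1;M)=0.
\]
If $P(1;M)\ne0$, then $(T_\fl M/\fl)^{\cG_{L_\infty}}=0$ for almost all $\fl$.
\end{proposition}

\begin{proof}
The first equivalence follows from Lemma \ref{key}. By \eqref{T} and Lemma \ref{fixed}, the $\cG_L$-invariants of $T_\fl M\otimes\cO$ are the solutions of $B\varphi(v)=v$ in $\cO[[\pi]][1/\pi]^r$. By Lemma \ref{D}, $P(1;M)=0$ means that there is a non-zero solution in $E((\pi))^r$. In such a solution, every coefficient of large index is an $\cO$-linear expression in the earlier ones. Its coefficients are thus bounded, which proves the second equivalence.

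Suppose that $P(1;M)\ne0$. Any non-zero element of $A_L$ is a unit in $S((\pi))$ for $S=A_k[1/a]$ and a suitable $0\ne a\in A$. We can therefore choose $a$ so that $M\otimes S((\pi))$ is free and $\Phi$ has a matrix in $\GL_r(S((\pi)))$. Let $N$ bound the poles of this matrix and its inverse, and put $\Lambda=S[[\pi]]^r$. Consider the map of finite free $S$-modules
\[
\Phi-1\colon\pi^{-N}\Lambda/\pi^{N+1}\Lambda\longrightarrow\pi^{-(q^f+1)N}\Lambda/\pi^{N+1}\Lambda.
\]
Over any field $\Omega$ that is an $S$-algebra, its kernel is isomorphic to the space of $\Phi$-invariants in $\Omega((\pi))^r$. Indeed, by \eqref{order}, the invariants have order at least $-N$, and $\Phi-1$ is bijective on the vectors of order greater than $N$.

The map is thus injective over $Q_k$, and hence over almost all residue fields of $S$. So $(T_\fl M/\fl)^{\cG_L}=(M/\fl M)^{\tau=1}$ vanishes for almost all $\fl$. The pro-$p$ group $\Gamma$ has non-zero invariants in every non-zero finite module of exponent $p$, and the last assertion follows.
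\end{proof}

\begin{proposition}\label{p}
The character $\chi_y^{-m}$ occurs in $V_\fp M\otimes\bF_\fp((y))$ if and only if $\hat\tau v=y^mv$ has a non-zero solution in $\Fil^mD(M)$. In that case $a=m/p^s$ lies in $p^{-j}\bZ$, and $P(z^{af/d};M)=0$.
\end{proposition}

\begin{proof}
The $\chi_y^{-m}$-eigenvectors in $T_\fp M\otimes\bF_\fp[[y]]$ are the vectors $\ell_y^{-m}w$ with $w\in L[[y]]^r$ and $\hat\tau w=(y-\eta)^mw$. Apply Lemma \ref{fixed} to $(y-\eta)^{-m}B$ with $E=\cK$, so that $\fS=k\otimes_{\bF_\fp}R[[y]]$. It shows that $w$ has entries in $R[[y]][1/\pi]$. The equivalence now follows from Lemma \ref{fil}. A solution $v$ satisfies $\Phi v=z^{af/d}v$.

Since $\chi_z(\cG_L)$ is open, there is a $g\in\cG_L$ such that $\chi_z(g)$ is not a $p$-th power in $Q_\fp$. If $a$ has denominator $p^i$, then $\chi_z(g)^{-a}$ has degree $p^i$ over $Q_\fp$. It is an eigenvalue of $g$ on $V_\fp M$, so $p^i\le r$. Also $i\le s$, and hence $i\le j$.
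\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Proposition \ref{ell} and \eqref{dichotomy}, the part of $\Tors(M,L_\infty)$ prime to $\fp$ is infinite exactly when (1) holds. By Lemma \ref{key}, the $\fp$-part is infinite exactly when some $\chi_y^{-m}$ occurs in some $V_\fp M\otimes E$. Such a character takes values in $\bF_\fp((y))$, so it already occurs over that field. Proposition \ref{p} identifies this condition with (2). It also gives the last assertion in case (2), and in case (1) we take $a=0$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{weights}]
Suppose that the torsion is infinite. Then $z^{af/d}$ is a root of $P(X;M)$ for some $a\in p^{-j}\bZ$. Its weight is $a\log_{\hat q}|z|_\infty$, which lies in $p^{-j}\bZ$ if $|z|_\infty\in\hat q^{\,\bZ}$.

If $M$ has good reduction, this root is a unit at all $\fl\ne\fp$. Then $a=0$ or $zA=\fp$, and in both cases the weight is $a$. This proves (1). It also shows that $P(1;M)=0$ when $zA\ne\fp$, so (2) follows from Theorem \ref{main}.
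\end{proof}

The next statement is the counterpart of the theorem of Kubo and Taguchi. It applies, for instance, to the Kummer tower obtained by adjoining all preimages of elements of $L_\infty$ under the iterates of $X^{\hat q}+\zeta X$.

\begin{corollary}\label{kummer}
Theorem \ref{main} remains true with $L_\infty$ replaced by any Galois extension $L'$ of $L_\infty$ whose group is killed by a power of $p$.
\end{corollary}

\begin{proof}
The group $\Gal(L'/L_\infty)$ acts by unipotent operators on $(V_\fl M)^{\cG_{L'}}$ and on $(T_\fl M/\fl)^{\cG_{L'}}$. By Kolchin's theorem it has non-zero invariants in each of these spaces that is non-zero. So \eqref{dichotomy} holds for $L'$ if and only if it holds for $L_\infty$.
\end{proof}

\subsection{Motives and Drinfeld modules with infinite torsion}
The following family generalizes \cite[Examples 4.9 and 4.12]{Oku25}.

\begin{example}\label{sharp}
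Let $A=\bF_q[t]$ and $\theta=\gamma(t)$, and let $z$ be the monic generator of $\fp$. For $a\in p^{-s}\bZ$ with denominator $p^i$, define the \emph{fractional Carlitz motive}
\[
C^a=\bigl(L[t^{1/p^i}],\ \tau=(t-\theta)^a\sigma\bigr),
\]
where $\sigma$ fixes $t^{1/p^i}$. It has rank $p^i$ and good reduction. On its reduction $\Phi$ is multiplication by $z^{af/d}$, so all its weights equal $a$.

The motive $C^1$ is the Carlitz motive, whose $\fp$-adic character is $\chi_z^{-1}$. Hence $V_\fp C^a$ is the field $Q_\fp^{1/p^i}$ with Galois action $\chi_z^{-a}$, and $\Tors(C^a,L_\infty)$ is infinite. Taking direct sums, we obtain for every $j\le s$ and every $a\in p^{-j}\bZ$ a motive of rank $p^j$ that has infinite torsion and no weight other than $a$.
\end{example}

Let $A$ and $z$ be arbitrary again, and let $G$ be a Drinfeld $A$-module over $L$. Over a finite separable extension, $G$ has stable reduction. Tate uniformization \cite[\S7]{Dri74} then gives a Drinfeld module $G_0$ of rank $r_0$ with good reduction and an injection $V_\fp G_0\to V_\fp G$. The Galois action on its cokernel has finite image. We also use that $G(L)_\tor$ is finite \cite[Proposition 1]{Poo97}, and that all weights of $M(G_0)$ equal $1/r_0$ \cite[Theorem 4.12.8]{Gos96}.

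\begin{theorem}\label{drinfeld}
The following are equivalent.
\begin{enumerate}
\item The group $G(L'_\infty)_\tor$ is infinite for some finite separable extension $L'/L$.
\item We have $zA=\fp$ and $r_0\mid p^s$, and an open subgroup of $\cG_L$ acts on $V_\fp G_0$ through a subfield of $\End(V_\fp G_0)$ that is purely inseparable of degree $r_0$ over $Q_\fp$.
\end{enumerate}
In particular, if $L/F_\fp$ is separable, then $(1)$ holds if and only if $zA=\fp$ and $r_0=1$.
\end{theorem}

\begin{proof}
Finite separable extensions do not change $s$, so we make them freely. In particular, we assume that $G_0$ is defined over $L$ and that $\cG_L$ acts trivially on $V_\fp G/V_\fp G_0$.

Assume (1) with $L'=L$. Since $G(L)_\tor$ is finite, no $V_\fl G$ has non-zero $\cG_L$-invariants. By Proposition \ref{ell} and Lemma \ref{key}, a character $\chi_z^{-a}$ with $0\ne a\in p^{-s}\bZ$ occurs in $V_\fp G\otimes E$. It therefore occurs in $V_\fp G_0\otimes E$, and $z^{af/d}$ is a root of $P(X;M(G_0)^\vee)$ by Proposition \ref{p}. As before, this forces $zA=\fp$. Comparing weights gives $a=-1/r_0$, so $r_0\mid p^s$.

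Choose $g$ as in the proof of Proposition \ref{p}. It has an eigenvalue on $V_\fp G_0$ that is purely inseparable of degree $r_0$. So $Q_\fp[g]$ is a purely inseparable field of that degree, and $V_\fp G_0$ is irreducible. It follows that $\cG_{L_\infty}$ acts trivially. The image of $\cG_L$ then commutes with $g$, and so lies in $Q_\fp[g]$.

Assume (2), and let $\rho$ be the resulting character, so that $\rho^{r_0}=\det V_\fp G_0$. The motive $\det M(G_0)$ has rank one, dimension one and good reduction. Its operator $\hat\tau$ is thus given by $u(z-\zeta)$ with $u\in R[[z]]^\times$. Hence $\rho^{r_0}\chi_z^{-1}$ has a period $\omega$ with $\hat\sigma(\omega)=u\omega$.

The constant term of $\varphi(\omega)/\omega$ is $\alpha z^{-f/d}$, where $\alpha\in Q$ is the root of $P(X;\det M(G_0))$. This element is a unit at $\fp$. It is a unit at all other primes because $zA=\fp$, so it lies in $\bF_q^\times$. By Lemma \ref{tame} we have $\rho^{r_0}=\chi_z$ over some finite separable extension $L'$. As $r_0$ is a power of $p$, the character $\rho$ is trivial on $\cG_{L'_\infty}$, and (1) follows.
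\end{proof}

\section{Application to global function fields}

We now take $A=\bF_q[t]$ and a finite extension $K$ of $\bF_q(\theta)$, with $\gamma(t)=\theta$. In this section $p^s$ is the inseparable degree of $K/\bF_q(\theta)$, and $\fp$ is any prime of $A$. The motives $C^a$ for $a\in p^{-s}\bZ$ are defined over $K$.

Let $K^\cyc$ be the field generated over $K$ by all torsion points of the Carlitz module. By \cite{Hay74}, the Carlitz characters $\chi_\fl$ identify $\Gal(\bF_q(\theta)^\cyc/\bF_q(\theta))$ with $\prod A_\fl^\times$, and the inertia group at $\fl$ with $A_\fl^\times$. Locally at $\fp$, the character $\chi_\fp$ equals $\chi_z$ for the monic generator $z$ of $\fp$.

We need the theorem of Taguchi and Tamagawa \cite{Tag95,Tam94}: for $A$-motives over $K$,
\[
\Hom(M',M)\otimes_AA_\fp=\Hom_{A_\fp[\cG_K]}(T_\fp M',T_\fp M).
\]
The passage to characters ramified at a single prime follows Ribet \cite{Rib81}, as does \cite[\S5]{Oku25}.

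\begin{theorem}\label{global}
Let $M$ be any $A$-motive over $K$. Then $\Tors(M,K^\cyc)$ is infinite if and only if, for some $a\in p^{-s}\bZ$, there is a non-zero morphism $C^a\to M$ over $K^\cyc$.
\end{theorem}

\begin{proof}
Such a morphism gives non-zero $\cG_{K^\cyc}$-invariants in every $V_\fl M$. Conversely, suppose that the torsion is infinite.

We may replace $A$ by $A'=\bF_q[t^{1/p^s}]$ and $M$ by $M\otimes_AA'$. Indeed, this is a sum of copies of $M$ as an $A$-motive, and the $m$-th Carlitz power for $A'$ is a sum of copies of $C^{m/p^s}$. The field $K^\cyc$ is unchanged, because the Carlitz torsion points for $A'$ are the $p^s$-th roots of those for $A$ and are separable over $K$. So we assume $s=0$.

Let $B$ be a matrix of $\tau$, and choose $h\ge0$ such that $(t-\theta)^hB^{\pm1}$ have entries in $K[t]$. Choose a non-zero ideal $\fn$ of $A$ with the following properties:
\begin{itemize}
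\item away from $\fn\infty$, these entries have integral coefficients and $K/\bF_q(\theta)$ is unramified;
\item $\Gal(K^\cyc/K)$ contains the principal congruence subgroup $U=\prod U_\fl$ of level $\fn$.
\end{itemize}
After adjoining the Carlitz $\fn$-torsion to $K$, we have $\Gal(K^\cyc/K)=U$. The inertia group at a place above $\fl$ is open in $U_\fl$. If $\fl\nmid\fn$, it equals $U_\fl=A_\fl^\times$ and $M$ has good reduction there. If $\fl\mid\fn$, then $U_\fl$ is pro-$p$. We treat the two alternatives of \eqref{dichotomy} separately.

\emph{Case 1: $(V_\fp M)^{\cG_{K^\cyc}}\ne0$ for some $\fp$.} We may assume that $\fp\mid\fn$. Some character $\rho$ of $U$ occurs in $V_\fp M\otimes E$. It is trivial on $U_\fl$ for $\fl\nmid\fn$ by good reduction. For $\fl\mid\fn$ with $\fl\ne\fp$, it has finite order on $U_\fl$ by Proposition \ref{period} and Lemma \ref{tame}, so it is trivial there too. Thus $\rho$ factors through $U_\fp$.

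By Lemma \ref{key} at a place above $\fp$, there is an $m\in\bZ$ such that $\rho=\chi_\fp^{-m}$ on an open subgroup of $U_\fp$. As $U_\fp$ is pro-$p$, this holds on all of it. The theorem of Taguchi and Tamagawa now gives a non-zero morphism $C^m\to M$.

\emph{Case 2: $(T_\fp M/\fp)^{\cG_{K^\cyc}}\ne0$ for infinitely many $\fp$.} Take such a $\fp\nmid\fn$, of degree $d$ with $q^d-1>2h$. The groups $U_\fl$ with $\fl\nmid\fn\fp$ act trivially on this space. The pro-$p$ group $(1+\fp A_\fp)\times\prod_{\fl\mid\fn}U_\fl$ has non-zero invariants, on which $\bF_\fp^\times$ acts diagonalizably. So the reduction of some $\chi_\fp^{-m}$ occurs in $T_\fp M/\fp$. Equivalently,
\begin{equation}\label{modp}
B\sigma(w)=(t-\theta)^mw
\end{equation}
has a non-zero solution $w\in(\bF_\fp\otimes K)^r$. This property depends only on $m$ modulo $q^d-1$.

Let $v$ be a place above $\fp$. Then $\bF_\fp\otimes K_v=\prod_{i\in\bZ/d}K_v$, and $\sigma$ raises the component of index $i-1$ to the $q$-th power and moves it to index $i$. We number the factors so that $t-\theta$ is a uniformizer for $i=0$ and a unit otherwise. All components $w_i$ are non-zero. By \eqref{modp}, their orders $o_i$ satisfy $o_i=qo_{i-1}$ for $0<i<d$, and
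\[
|m-(q^d-1)o_0|\le h.
\]
We can therefore choose $m$ in its class with $|m|\le h$. For a solution $w$ belonging to this $m$, the same inequality forces $o_0=0$. So $w$ is integral at every place above $\fp$. Passing to an infinite subset of the primes $\fp$, we may assume that $m$ is independent of $\fp$.

At any other place $v$, finite or infinite, $(t-\theta)^{-1}$ is integral in $\bF_\fp\otimes K_v$. Let $c_v\ge0$ be the largest order of a pole at $v$ among the coefficients of $(t-\theta)^hB^{-1}$. Let $\ord_vw$ be the least order of the coordinates of $w$ in an $\bF_q$-basis of $\bF_\fp$. Since $m\le h$, equation \eqref{modp} gives $q\ord_vw\ge\ord_vw-c_v$. Hence $w\in(\bF_\fp\otimes W)^r$, where
\[
W=\{x\in K:\ord_vx\ge-c_v\text{ for all places }v\}
\]
is finite-dimensional over $\bF_q$ and independent of $\fp$.

The $A$-linear map $w\mapsto(t-\theta)^h\bigl(B\sigma(w)-(t-\theta)^mw\bigr)$ sends $(A\otimes W)^r$ into $(A\otimes W')^r$ for some finite-dimensional $W'\subset K$. It fails to be injective modulo infinitely many primes, so it is not injective. A non-zero element of its kernel defines a non-zero morphism $C^m\to M$.
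\end{proof}

\begin{corollary}\label{ribet}
Let $G$ be a Drinfeld $A$-module of rank $r$ over $K$. Then $G(K^\cyc)_\tor$ is infinite if and only if $r\mid p^s$ and $G$ is isogenous over $K^\cyc$ to the Drinfeld module
\[
G_r\colon t\longmapsto(\theta^{1/r}+\tau)^r.
\]
In particular, this group is finite if $r$ is not a power of $p$, or if $r\ge2$ and $K/\bF_q(\theta)$ is separable.
\end{corollary}

\begin{proof}
We have $M(G_r)=C^{1/r}$ and $(C^a)^\vee\cong C^{-a}$, so the condition is sufficient.

If the torsion is infinite, apply Theorem \ref{global} to $M(G)^\vee$ and dualize. We obtain a non-zero morphism $M(G)\to C^a$ over a finite extension $K'$ of $K$ in $K^\cyc$. It is injective, because every non-zero left ideal of $M(G)=K'\{\tau\}$ has finite codimension and $C^a$ is torsion-free.

Let $p^i$ be the denominator of $a$. The values of $\chi_\fl^{-a}$ on $\cG_{K'}$ generate $Q_\fl^{1/p^i}$, so $V_\fl C^a$ is irreducible and $r=p^i$. Comparing the degrees in $t$ of $\det\tau$ on the two motives gives $1=ap^i$. Thus $C^a=M(G_r)$, and full faithfulness of $G\mapsto M(G)$ gives the isogeny.
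\end{proof}

\begin{remark}
The case $r=2$, $p\ne2$ is \cite[Theorem 5.1]{Oku25}. For Drinfeld modules without potential complex multiplication, finiteness also follows from the open image theorem \cite{PR09}; see \cite[Theorem 1.3]{DF26} for a stronger result in that case. All torsion points of $G_p$ are defined over $K^\cyc$. So for inseparable $K$, the exceptions in Corollary \ref{ribet} must also be excluded from \cite[Theorem 5.2]{Oku25}, which we have not used.
\end{remark}

\end{document}
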